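\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ve}{\varepsilon}

\title{A short proof of the Ramsey--Tur\'an variant of Roth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buci\'c, Christoph, Kim, Lee and Sivashankar proved that the following two properties of a homogeneous linear equation in $k\ge 3$ variables are equivalent: some non-empty set of its coefficients has zero sum, and all of its solution-free sets in $\FF_p$ whose Cayley graphs have independence number $o(p)$ have size $o(p)$. We give a short proof. In one direction we add the variables one at a time, and in the other we take a single color class of Rado's coloring. The bounds improve in both directions: a constant exponential in $k$ becomes $2k^2$, and the independence number in the construction drops from $O(p/\log p)$ to $O(p^{1-c})$.
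\end{abstract}

\section{Introduction}\label{sec:intro}

Two classical theorems describe when a linear equation must have a solution in a large set. Throughout, we consider an equation
\[
  \calL:\ c_1x_1+\dots+c_kx_k=0,\qquad k\ge 3,\quad c_1,\dots,c_k\in\mathbb{Z}\setminus\{0\}.
\]
Rado~\cite{Rado} showed that every finite coloring of the positive integers has a monochromatic solution precisely when some non-empty set of coefficients sums to zero. Roth showed that positive density alone forces a solution when \emph{all} the coefficients sum to zero. To state his result, let $p$ be a prime and call $A\subseteq\FF_p$ \emph{solution-free} for $\calL$ if no $k$ pairwise distinct elements of $A$ form a solution. All asymptotic notation refers to $p\to\infty$ with $\calL$ fixed.

\begin{theorem}[Roth~\cite{Roth}]\label{thm:roth}
If $c_1+\dots+c_k=0$, then the largest solution-free set for $\calL$ in $\FF_p$ has size $o(p)$.
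\end{theorem}

For every other equation there are dense solution-free sets, such as suitable intervals. In Ramsey--Tur\'an theory~\cite{SS}, one excludes structured examples by forbidding large independent sets. The additive version of this restriction goes back to Erd\H{o}s and S\'ark\"ozy~\cite{ES}, and it can be phrased as follows. The \emph{Cayley graph} $\Cay(A)$ is the digraph on $\FF_p$ with an arc from $u$ to $v$ whenever $u\ne v$ and $v-u\in A$. Its independence number $\alpha(\Cay(A))$ is the largest size of a vertex set spanning no arc. Buci\'c, Christoph, Kim, Lee and Sivashankar found that, under this restriction, Roth's condition gives way to Rado's.

\begin{theorem}[{\cite[Theorem 1.2]{BCKLS}}]\label{thm:main}
The following are equivalent.
\begin{enumerate}
  \item[$(a)$] If $A\subseteq\FF_p$ is solution-free for $\calL$ and $\alpha(\Cay(A))=o(p)$, then $|A|=o(p)$.
  \item[$(b)$] We have $\sum_{i\in S}c_i=0$ for some non-empty $S\subseteq\{1,\dots,k\}$.
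\end{enumerate}
\end{theorem}

The proof of $(b)\Rightarrow(a)$ in~\cite{BCKLS} applies Theorem~\ref{thm:roth} repeatedly to collect many disjoint solutions of the zero-sum part of $\calL$. It then links two of them by a rainbow path in a system of edge-colored digraphs, subject to lists of forbidden colors at both ends. Later, Liu, Wu, Yang and Zhang~\cite{LWYZ} characterized the equations whose dense solution-free sets have Cayley graphs of bounded chromatic number (see Tung~\cite{Tung} for a sparse analogue). Their result gives another proof of $(b)\Rightarrow(a)$ when one can take $|S|\ge3$, by Fourier analysis and supersaturation.

In this note we prove Theorem~\ref{thm:main} more simply. From~\cite{BCKLS} we keep the idea of starting with the zero-sum part and moving one coordinate along arcs of dilated Cayley graphs. The simplification is to record only \emph{which elements occur as the first coordinate of a solution}. Few of them are lost when one more variable is added, and this one-paragraph observation replaces the disjoint solutions, the colorings and the paths. For the converse we use a color class from Rado's proof of his theorem, which removes the case analysis. The only result we quote is Theorem~\ref{thm:roth}. It is also used in~\cite{BCKLS}, and Section~\ref{sec:remarks} explains why it is needed.

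The proof also gives better bounds, which we state in the notation of~\cite{BCKLS}.

\begin{definition*}
For $\ve>0$, let $d(\calL,\ve)$ be the limit superior, over primes $p\to\infty$, of the largest density $|A|/p$ of a solution-free set $A\subseteq \FF_p$ with $\alpha(\Cay(A))\le\ve p$.
\end{definition*}

Statement $(a)$ says that $d(\calL,\ve)\to0$ as $\ve\to0$. When $(b)$ holds, we obtain $d(\calL,\ve)\le 2k^2\ve$, in place of the bound $100^{k+1}k^3\ve$ of~\cite{BCKLS}. When $(b)$ fails, we obtain dense solution-free sets with independence number $O(p^{1-c})$ for some $c=c(\calL)>0$, in place of $O(p/\log p)$. This settles a question from~\cite{BCKLS}; see Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

For $\lambda\in\FF_p\setminus\{0\}$, write $\lambda A=\{\lambda a:a\in A\}$. Multiplication by $\lambda$ is an isomorphism from $\Cay(A)$ to $\Cay(\lambda A)$, so these digraphs have the same independence number. We also need the standard greedy bound for independent sets.

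\begin{lemma}\label{lem:greedy}
Let $U$ be a set of vertices of a digraph $D$. If each vertex of $U$ has at most $r$ out-neighbors in $U$, then $|U|\le(2r+1)\alpha(D)$.
\end{lemma}

\begin{proof}
Every non-empty $W\subseteq U$ spans at most $r|W|$ arcs, so it has a vertex with at most $2r$ neighbors in $W$. Starting from $W=U$, repeatedly select such a vertex and delete it together with its neighbors. The selected vertices form an independent set of size at least $|U|/(2r+1)$.
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

As in~\cite{BCKLS}, we call $\calL$ \emph{degenerate} if it satisfies $(b)$. Theorem~\ref{thm:main} follows at once from Theorems~\ref{thm:degenerate} and~\ref{thm:non-degenerate} below.

\subsection{Degenerate equations}

The implication $(b)\Rightarrow(a)$ holds in the following form.

\begin{theorem}\label{thm:degenerate}
If $\calL$ is degenerate, then every solution-free set $A\subseteq\FF_p$ satisfies
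\[
  |A|\le 2k^2\,\alpha(\Cay(A))+o(p),
\]
where the error term does not depend on $A$. In particular, $d(\calL,\ve)\le2k^2\ve$ for all $\ve>0$.
\end{theorem}

We may assume that $p>\max_i|c_i|$. We may also assume that $0\notin A$, since deleting $0$ costs at most one element and leaves $\Cay(A)$ unchanged. Order the variables so that $c_1+\dots+c_m=0$ for some $2\le m\le k$, and put $\lambda_i=-c_i/c_1\in\FF_p\setminus\{0\}$. For $2\le j\le k$, the truncated equation $c_1x_1+\dots+c_jx_j=0$ then reads
\[
  \calL_j:\ x_1=\lambda_2x_2+\dots+\lambda_jx_j .
\]

\begin{definition*}
Let $R_j$ be the set of first coordinates of solutions $(x_1,\dots,x_j)\in A^j$ of $\calL_j$, where for $j\ge3$ we require the $j$ coordinates to be pairwise distinct.
\end{definition*}

To see the idea, ignore distinctness for a moment. If $x\in R_j$ and $y=x+\lambda_{j+1}a$ with $a,y\in A$, then $y\in R_{j+1}$. Thus $R_j\setminus R_{j+1}$ is independent in $\Cay(\lambda_{j+1}A)$, much like a level set in the proof of the Gallai--Roy theorem~\cite{Gallai,Roy}. Requiring distinctness permits only a bounded number of arcs out of each vertex.

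\begin{lemma}\label{lem:step}
For $2\le j<k$, we have $|R_j\setminus R_{j+1}|\le (4j-1)\,\alpha(\Cay(A))$.
\end{lemma}

\begin{proof}
Put $U=R_j\setminus R_{j+1}$ and $\lambda=\lambda_{j+1}$. Fix $x\in U$, and write $x=\lambda_2x_2+\dots+\lambda_jx_j$ with $x_2,\dots,x_j\in A$ pairwise distinct. Suppose that $y=x+\lambda a\in U$ for some $a\in A$. Then $(y,x_2,\dots,x_j,a)\in A^{j+1}$ solves $\calL_{j+1}$. As $y\notin R_{j+1}$, two of its coordinates are equal. Hence $a$ satisfies one of the $2j-1$ equations
\[
  a=x_i\quad(2\le i\le j),\qquad x+\lambda a=x_i\quad(2\le i\le j),\qquad x+\lambda a=a.
\]
Since $\lambda\ne0$ and $x\ne0$, each of them holds for at most one value of $a$. So in $\Cay(\lambda A)$ every vertex of $U$ has at most $2j-1$ out-neighbors in $U$, and Lemma~\ref{lem:greedy} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
If $m=2$, then $\lambda_2=1$, so $R_m=A$. If $m\ge3$, then $A\setminus R_m$ is solution-free for $c_1x_1+\dots+c_mx_m=0$, so it has size $o(p)$ by Theorem~\ref{thm:roth}. On the other hand, $R_k=\emptyset$, because $k\ge3$ and $A$ is solution-free for $\calL$. Every element of $R_m$ therefore lies in $R_j\setminus R_{j+1}$ for some $m\le j<k$. By Lemma~\ref{lem:step},
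\[
  |A|\le|A\setminus R_m|+\sum_{j=m}^{k-1}|R_j\setminus R_{j+1}|\le o(p)+2k^2\,\alpha(\Cay(A)).\qedhere
\]
\end{proof}

\subsection{Non-degenerate equations}

The next theorem shows that $(a)$ fails whenever $(b)$ does.

\begin{theorem}\label{thm:non-degenerate}
Suppose that $\calL$ is not degenerate, and let $t=1+\sum_{i=1}^k|c_i|$. For every prime $p>t^2$ there is a solution-free set $A\subseteq\FF_p$ with
\[
  |A|\ge p/t^2\qquad\text{and}\qquad\alpha(\Cay(A))\le4p^{1-1/\log_2t}.
\]
In particular, $d(\calL,\ve)\ge 1/t^{2}$ for all $\ve>0$.
\end{theorem}

The set is a color class of Rado's coloring by the last non-zero digit, and the first claim below is Rado's argument~\cite{Rado}. As in~\cite{BCKLS}, we bound the independence number by exhibiting a clique. Ours is defined by restricting digits, a familiar device in problems on differences (see e.g.~\cite{Ruzsa}).

\begin{proof}
Let $Z$ be the set of integers in $(-p/t,p/t)$ of the form $t^wu$, where $w\ge0$ and $u\equiv1\pmod t$. Here $u$ may be negative. Let $A$ be the image of $Z$ in $\FF_p$. The interval has length less than $p$, so counting only the elements with $w=0$ gives $|A|=|Z|\ge 2p/t^2-1\ge p/t^2$.

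\begin{claim*}
The set $A$ is solution-free.
\end{claim*}

Suppose that $z_i=t^{w_i}u_i\in Z$ satisfy $\sum_ic_iz_i\equiv0\pmod p$. This sum has absolute value less than $p$, so it equals $0$. Let $w=\min_iw_i$ and $S=\{i:w_i=w\}$. Dividing by $t^w$ and reducing modulo $t$ gives $\sum_{i\in S}c_i\equiv0\pmod t$. By the choice of $t$, this forces $\sum_{i\in S}c_i=0$, a contradiction.

\begin{claim*}
If $n$ is the largest integer with $t^n\le p/t$, then $\alpha(\Cay(A))\le p/2^n$.
\end{claim*}

Let $K$ consist of the $2^n$ integers in $[0,t^n)$ whose base-$t$ digits are all $0$ or $1$. Take distinct $b,b'\in K$, named so that $b$ has digit $1$ in the lowest position $w$ where they differ. Then $b-b'=t^wu$ with $u\equiv1\pmod t$, and $|b-b'|<p/t$. Hence $b-b'\in Z$. It follows that for every independent set $I$ of $\Cay(A)$, the translates $I+b$ with $b\in K$ are pairwise disjoint. Thus $2^n|I|\le p$, as claimed.

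Finally, $t^{n+2}>p$ gives $2^n>\frac14p^{1/\log_2t}$, which completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{Smaller independence numbers.} In~\cite[Section 5]{BCKLS} it is asked whether more equations satisfy $(a)$ under the stronger hypothesis $\alpha(\Cay(A))=o(p/\log p)$. By Theorem~\ref{thm:non-degenerate}, the answer is no. Indeed, the classification is unchanged under the hypothesis $\alpha(\Cay(A))\le f(p)$, for any fixed function $f(p)=o(p)$ with $f(p)=p^{1-o(1)}$. We have not determined the best possible exponent in Theorem~\ref{thm:non-degenerate}.

\medskip
\noindent\textbf{The role of Roth's theorem.} We used Theorem~\ref{thm:roth} once, and not at all if two coefficients cancel. Some such input is necessary, because Theorem~\ref{thm:main} for $x_1+x_2-2x_3=0$ already implies Roth's theorem on three-term progressions. To see this, let $B\subseteq\{1,\dots,N\}$ contain no such progression. Choose a prime $30N<p\le60N$, put $n=\lfloor\log_5N\rfloor$, and let $A$ be the image in $\FF_p$ of
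\[
  \{5b+1:b\in B\}\ \cup\ \{5^w-5^s:1\le w<s\le n\}.
\]
No proper non-empty subset of the coefficients has zero sum. So the argument of the first claim above, with $t=5$, shows that the three entries of any solution are divisible by exactly the same power of $5$. Either they all lie in the first set, or they all lie in the second and share the same $w$. In both cases they are equal, so $A$ is solution-free. The clique $\{5,\dots,5^n\}$ gives $\alpha(\Cay(A))\le p/n=o(p)$, and Theorem~\ref{thm:main} yields $|B|=o(N)$.

\end{document}
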